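# Polynomial hulls without analytic discs in the optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Cantor set in $\mathbb C^2$ whose polynomial hull is nontrivial but contains no analytic disc. We deduce that every uncountable compact metrizable space of dimension $m$ embeds with such a hull in $\mathbb C^{\max(m+1,2)}$. This dimension is optimal for every $m$. Uncountable compact subsets of $\mathbb R^n$ embed with such a hull in $\mathbb C^{\max(n,2)}$. The case of the circle disproves a conjecture of Wermer from 1954.

## 1. Introduction

For a compact set $X\subset\mathbb C^N$, let $\widehat X$ be its polynomial hull and $P(X)$ the closure of the polynomials in $C(X)$. The hull is *nontrivial* if $\widehat X\ne X$. A set is *disc-free* if every holomorphic map from the unit disc into it is constant. Stolzenberg [S1] found the first nontrivial disc-free hull.

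### Previous results

Izzo [I1] proved that every uncountable compact $K\subset\mathbb R^n$ embeds in $\mathbb C^{n+4}$ with nontrivial disc-free hull. For uncountable compact metrizable spaces of covering dimension $m$, this gives $\mathbb C^{2m+5}$. To my knowledge these are the best general bounds. Better ones are known for special spaces.

- Cantor sets with nontrivial disc-free hull exist in $\mathbb C^3$ (Izzo [I1], Izzo–Levenberg [IL]).
- So do arcs and simple closed curves (Izzo [I2], in part due to Stout). That paper records the case of $\mathbb C^2$ as open and reduces it to finding such a Cantor set in $\mathbb C^2$.
- Closed smooth manifolds of dimension $m\ge2$ have smooth embeddings with such hulls [ISW, IS]. Arosio and Wold [AW] obtained ambient dimension $\lfloor 3m/2\rfloor$, and Gupta and Shafikov [GS] lowered it to about $5m/4$.

### New results

Let $\mathcal H^s$ denote $s$-dimensional Hausdorff measure.

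**Theorem A.** *There is a Cantor set $E\subset\mathbb C^2$ whose hull is nontrivial and disc-free. Moreover, $\mathcal H^s(\widehat E)=0$ for every $s>2$.*

**Theorem B.** *Let $K$ be an uncountable compact metrizable space and let $N\ge2$. Suppose that either*

*(a) $\dim K\le N-1$, or*

*(b) $K\subset\mathbb R^N$.*

*Then $K$ is homeomorphic to a set $X\subset\mathbb C^N$ whose hull is nontrivial and disc-free.*

Thus $n+4$ is replaced by $\max(n,2)$, and $2m+5$ by $\max(m+1,2)$.

The bound $\max(m+1,2)$ is optimal for every $m$. A nontrivial hull in $\mathbb C$ has interior, so $N=1$ is impossible. For $m\ge1$, the $m$-skeleton of the $(2m+2)$-simplex does not embed in $\mathbb R^{2m}=\mathbb C^m$ at all, by the van Kampen–Flores theorem.

Wermer [W1] conjectured that $P(J)=C(J)$ for every simple closed curve $J\subset\mathbb C^2$ that bounds no piece of an analytic variety; see the introduction of [I1]. Such a piece would lie in $\widehat J$, and $P(J)=C(J)$ implies $\widehat J=J$. Theorem B therefore gives:

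**Corollary C.** *There is a simple closed curve $J\subset\mathbb C^2$ that bounds no piece of an analytic variety, yet $P(J)\ne C(J)$.*

Our embeddings are topological. Izzo's examples in $\mathbb C^3$ have the further property that the invertible elements are dense in $P(X)$. We do not claim that property.

### Method

We alternate two operations on open sets whose hulls contain the origin. The first breaks the set into small pieces. It is the device of Vitushkin and Henkin used in [I1]. The second, which is the main new step, shrinks the set so that its hull lies near a highly ramified algebraic curve. It combines Wermer's square roots [W2] with a variant of the disc gluing of Poletsky [Po] and Bu–Schachermayer [BS]. The key point is that the uncontrolled part of the boundary of the glued curve can be put arbitrarily close to finitely many curves *chosen in advance*.

## 2. Standard facts

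Write $\mathcal N_r(S)$ for the open $r$-neighborhood of $S$. We use the following facts about compact sets in $\mathbb C^N$; see [St, Ga].

**(H1)** If $W$ is a neighborhood of $\widehat X$, then every compact subset of a sufficiently small neighborhood of $X$ has its hull in $W$. Hence hulls commute with nested intersections.

**(H2)** If $H$ is a polynomially convex subset of a closed ball $\overline B$ and $Z$ is the zero set of a polynomial $P$, then $H\cup(Z\cap\overline B)$ is polynomially convex. (To separate a point $x\notin H\cup Z$, use $Pq^k$ with $k$ large, where $q(x)=1$ and $|q|<1$ on $H$.)

**(H3)** $\widehat{X\cup\{p\}}=\widehat X\cup\{p\}$.

**(H4)** (Kallin.) If a polynomial maps $X_1$ and $X_2$ into disjoint closed half-planes, then $\widehat{X_1\cup X_2}=\widehat X_1\cup\widehat X_2$.

**(H5)** A probability measure $\mu$ on $X$ is a *Jensen measure* for $x$ if $\log|p(x)|\le\int\log|p|\,d\mu$ for all polynomials $p$. Such a measure exists if and only if $x\in\widehat X$. Note that $\mu(\{p=0\})>0$ forces $p(x)=0$.

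**(H6)** (Stolzenberg [S2].) Let $H$ be polynomially convex and let $\Gamma$ be a finite union of smooth arcs. If the restriction $\check H^1(H\cup\Gamma;\mathbb Z)\to\check H^1(H;\mathbb Z)$ is injective, then $H\cup\Gamma$ is polynomially convex.

We also use the classical theorems of Runge and Weierstrass on Riemann surfaces; for the former see [FFW].

## 3. Proof of Theorem A

### 3.1. Patches

A *patch* is a triple $(R,D,f)$, where $R$ is a connected noncompact Riemann surface, $D\Subset R$ is open, and $f:R\to\mathbb C^2$ is holomorphic. For open $U\subset\mathbb C^2$ put
$$c(U)=\bigcup\{f(D):(R,D,f)\text{ is a patch with }f(\partial D)\subset U\}.$$
Write $c^n$ for the $n$-th iterate, with $c^0(U)=U$, and put $c^\infty(U)=\bigcup_n c^n(U)$. The operation $c$ is monotone and has the following properties.

**(P1)** $c(U)$ is open and contains $U$, as one sees from translations and constant maps. In particular, $f(\partial D)\subset U$ implies $f(\overline D)\subset c(U)$.

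**(P2)** If $U$ lies in an open ball, or in a compact polynomially convex set, then so does $c^\infty(U)$. This is the maximum principle.

**(P3)** If $x\in c^n(\bigcup_\alpha U_\alpha)$ with all $U_\alpha$ open, then finitely many of the $U_\alpha$ suffice. Indeed, $c$ commutes with directed unions because $f(\partial D)$ is compact.

Suppose a patch shows that $x\in c(U)$. By enlarging $D$ slightly and taking a component, we may assume that $D$ is connected and smoothly bounded. By shrinking $R$, we may assume that $R$ is the union of $\overline D$ and an outer collar.

Singular curves can also be used. Let $Y$ be an analytic set of pure dimension one in a product of noncompact Riemann surfaces. Let $G\Subset Y$ be relatively open, let $\xi\in G$, and let $\Phi:Y\to\mathbb C^2$ be holomorphic. Passing to a component of the normalization of $Y$ gives a patch with
$$\Phi(\xi)\in f(D),\qquad f(\overline D)\subset\Phi(\overline G),\qquad f(\partial D)\subset\Phi(\partial G).$$

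**Lemma 1.** *Let $U\subset\mathbb C^2$ be open, $C\subset U\setminus\{0\}$ compact, and $\varepsilon>0$. There is an open $W\Subset U$ with $C\subset c(W)$ such that $\overline W$ is a finite union of disjoint compact sets of diameter less than $\varepsilon$.*

*Proof.* Take $0<\rho<\varepsilon/3$ with $\rho<\operatorname{dist}(C,\mathbb C^2\setminus U)$. Write $C$ as a finite union of compact sets $C_j$ of diameter less than $\rho$, on each of which $|y|^2$ oscillates by less than $\rho^2$. Choose distinct $r_j>0$ with $0<r_j^2-|y|^2<\rho^2$ on $C_j$. Using the Hermitian product, put
$$S_j=\{y+u:\ y\in C_j,\ \langle u,y\rangle=0,\ |y+u|=r_j\}.$$
These compact sets lie in $U$ and have diameter less than $\varepsilon$. They are disjoint, since they lie on distinct concentric spheres. Each $y\in C_j$ is the center of a complex affine disc with boundary in $S_j$. Let $W$ be a small neighborhood of $\bigcup S_j$. ∎

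### 3.2. Ramified curves

Let $(z,w)$ be the coordinates of $\mathbb C^2$. A *graph* over an open disc $\Delta'$ is a set $\{(z,u(z)):z\in\Delta'\}$ with $u$ holomorphic. An *algebraic curve* is the zero set of a nonconstant polynomial.

Fix an open disc $\Delta\subset\mathbb C$ until the end of §3.4. For $\eta>0$, call an algebraic curve *$\eta$-ramified* if it contains no graph over any disc of radius $\eta$ contained in $\Delta$. By the identity theorem, a finite union of $\eta$-ramified curves is $\eta$-ramified.

**Lemma 2.** *Let $y\in c(U)$ and $\eta>0$. There are a patch $(R',A,\varphi)$, a point $a\in A$, and an algebraic curve $Z\supset\varphi(\overline A)$ such that*

- *$\varphi(a)=0$ and $y+\varphi(\partial A)\subset U$;*
- *$y'+Z$ is $\eta$-ramified whenever $|y'-y|<1$.*

*Proof.* Take a patch $(R,D,f)$ and $\zeta_0\in D$ with $f(\zeta_0)=y$ and $f(\partial D)\subset U$. Choose $0<\sigma<1/2$ with $\mathcal N_{4\sigma}(f(\partial D))\subset U$.

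A neighborhood of $\overline D$ embeds in a compact Riemann surface, namely the double of a larger bordered domain. By Runge's theorem there is a pair $g=(g_1,g_2)$ of nonconstant meromorphic functions on that surface with $|g-f|<\sigma$ on $\overline D$. Shrink $R$ so that $g$ is holomorphic on $R$.

The functions $g_1,g_2$ are algebraically dependent, so $P(g_1,g_2)=0$ for an irreducible polynomial $P$. Its degree $d$ in $w$ is positive because $g_1$ is nonconstant. Near each point outside a finite set $S\subset\mathbb C$, we have
$$P(z,w)=p_0(z)\prod_{i=1}^d(w-w_i(z)),$$
with $p_0$ zero-free and the $w_i$ holomorphic.

Choose a nonconstant polynomial $Q(z)$ whose zeros are simple, avoid $S$, and meet every disc of radius $\eta$ contained in $\mathcal N_2(\Delta)$. Scale $Q$ so that $|Q\circ g_1|<\sigma^2$ on $\overline D$. Write
$$P(z,w-s)P(z,w+s)=\widetilde P(z,w,s^2),$$
and let $Z^*=\{\widetilde P(z,w,Q(z))=0\}$. Over a neighborhood of a zero of $Q$, this curve has the equation
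$$\prod_{i=1}^d\bigl((w-w_i(z))^2-Q(z)\bigr)=0.$$
A graph $w=u(z)$ in $Z^*$ over a small disc about that zero would satisfy $(u-w_i)^2\equiv Q$ for some $i$. This is impossible at a simple zero. Hence every translate of $Z^*$ by a vector of length less than $2$ is $\eta$-ramified.

Now put
$$Y=\{(\zeta,s)\in R\times\mathbb C:s^2=Q(g_1(\zeta))\},\qquad \Phi(\zeta,s)=(g_1(\zeta),g_2(\zeta)+s),$$
and let $G$ be the part of $Y$ over $D$. Then $\Phi(Y)\subset Z^*$, and $|\Phi(\zeta,s)-f(\zeta)|<2\sigma$ on $\overline G$. Also $\partial G$ lies over $\partial D$.

Let $b$ be the value of $\Phi$ at a point over $\zeta_0$, so that $|b-y|<2\sigma<1$. The patch obtained by normalizing $(Y,G,\Phi-b)$ and the curve $Z=Z^*-b$ have the required properties. ∎

### 3.3. The gluing lemma

In the next lemma it is essential that $V$ and $Z$ do not depend on $O$.

**Lemma 3.** *Let $x\in c^2(U)$ and $\eta>0$. There are an open neighborhood $V$ of $x$ and an $\eta$-ramified curve $Z$ such that*
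$$V\subset c\bigl(U\cup c(U\cap O)\bigr)\qquad\text{for every open set }O\supset Z\cap U.$$

*Proof.* **Step 1: choice of $Z$ and $V$.** Take a patch $(R,D,f)$ and $\zeta_0\in D$ with $f(\zeta_0)=x$ and $f(\partial D)\subset c(U)$. We assume that $D$ is smoothly bounded and that $R$ is $\overline D$ with an outer collar.

Apply Lemma 2 at each point of $f(\partial D)$. By compactness, some finite set $S\subset\partial D$ cuts $\partial D$ into closed arcs $\gamma_1,\dots,\gamma_m$ with the following property. For each $j$ there are a patch $(R_j,A_j,\varphi_j)$, a point $a_j\in A_j$ with $\varphi_j(a_j)=0$, and an algebraic curve $Z_j\supset\varphi_j(\overline A_j)$, such that
$$f(\gamma_j)+\varphi_j(\partial A_j)\subset U$$
and $f(\zeta)+Z_j$ is $\eta$-ramified for all $\zeta\in\gamma_j$.

Let $Z$ be the union of the curves $f(s)+Z_j$, where $1\le j\le m$ and $s$ is an endpoint of $\gamma_j$. It is $\eta$-ramified.

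Choose $q$ holomorphic on $R$ with $q(\zeta_0)=1$ and $q|_S=0$. Let $V$ be the set of points $x+v$, with $v\in\mathbb C^2$, such that
$$(f+qv)(\gamma_j)+\varphi_j(\partial A_j)\subset U\quad\text{for all }j.$$
This is an open neighborhood of $x$.

**Step 2: auxiliary functions.** Fix an open set $O\supset Z\cap U$ and a point $x+v\in V$. Put $g=f+qv$ and $T=c(U\cap O)$.

If $s$ is an endpoint of $\gamma_j$, then $g(s)=f(s)$, so $g(s)+\varphi_j(\partial A_j)\subset Z\cap U\subset U\cap O$. Hence $g(s)+\varphi_j(\overline A_j)\subset T$. We can therefore choose $\sigma>0$ such that, for all $j$ and both endpoints $s$ of $\gamma_j$,
$$\mathcal N_{2\sigma}\bigl(g(\gamma_j)+\varphi_j(\partial A_j)\bigr)\subset U,\qquad \mathcal N_{2\sigma}\bigl(g(s)+\varphi_j(\overline A_j)\bigr)\subset T.\tag{1}$$

Choose closed arcs $\gamma_j'\subset\gamma_j\setminus S$ so large that every $\zeta\in\gamma_j\setminus\gamma_j'$ satisfies $|g(\zeta)-g(s)|<\sigma$ for some endpoint $s$ of $\gamma_j$.

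In an inner collar $\partial D\times[0,1)\subset\overline D$, put $\Omega_j=(\gamma_j\setminus S)\times[0,\kappa)$. These sets are pairwise disjoint and relatively open in $\overline D$. Take $\kappa$ so small that $\zeta_0\notin\Omega_j$ and $g(\Omega_j)\subset\mathcal N_\sigma(g(\gamma_j))$ for all $j$.

By the Weierstrass theorem there is a holomorphic function $\pi_j$ on $R_j$ whose only zero is $a_j$. Choose $\tau>0$ such that, for every $j$,
$$b\in\overline A_j,\ |\pi_j(b)|<\tau\quad\Longrightarrow\quad b\in A_j,\ |\varphi_j(b)|<\sigma/m.\tag{2}$$

The compact sets $\overline D\setminus\Omega_j$ and $\gamma_j'$ are disjoint. The complement of their union in $R$ has no relatively compact component, because $\Omega_j\setminus\gamma_j'$ is joined to the outer collar. Runge's theorem, followed by subtraction of the value at $\zeta_0$, gives $h_j$ holomorphic on $R$ with
$$h_j(\zeta_0)=0,\qquad |h_j|<\tau\ \text{ on }\overline D\setminus\Omega_j,\qquad |h_j|>\max_{\overline A_j}|\pi_j|\ \text{ on }\gamma_j'.\tag{3}$$

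**Step 3: the glued curve.** Define
$$Y=\{(\zeta,b_1,\dots,b_m)\in R\times R_1\times\dots\times R_m:\ \pi_j(b_j)=h_j(\zeta)\text{ for all }j\},$$
$$G=Y\cap(D\times A_1\times\dots\times A_m),\qquad \Phi(\zeta,b)=g(\zeta)+\sum_{j=1}^m\varphi_j(b_j).$$
The set $Y$ is defined by $m$ equations in a manifold of dimension $m+1$, and its projection to $R$ has discrete fibers. So $Y$ has pure dimension one. The set $G$ is relatively compact in $Y$. It contains $(\zeta_0,a_1,\dots,a_m)$, where $\Phi$ takes the value $x+v$. It remains to show that $\Phi(\partial G)\subset U\cup T$.

Let $(\zeta,b)\in\partial G$. Then $\zeta\in\overline D$ and $b_i\in\overline A_i$ for all $i$. By (2) and (3),
$$\zeta\notin\Omega_i\quad\Longrightarrow\quad b_i\in A_i\ \text{ and }\ |\varphi_i(b_i)|<\sigma/m.\tag{4}$$
At least one of the following two cases occurs.

*Case 1: $b_j\in\partial A_j$ for some $j$.* By (4), $\zeta\in\Omega_j$. Hence $\zeta\notin\Omega_i$ for $i\ne j$. So $\Phi(\zeta,b)$ is within $2\sigma$ of $g(\gamma_j)+\varphi_j(\partial A_j)$, and it lies in $U$ by (1).

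*Case 2: $\zeta\in\gamma_j$ for some $j$.* Again $\zeta\notin\Omega_i$ for $i\ne j$. Since $h_j(\zeta)=\pi_j(b_j)$, (3) shows that $\zeta\notin\gamma_j'$. So $\Phi(\zeta,b)$ is within $2\sigma$ of $g(s)+\varphi_j(b_j)$ for an endpoint $s$ of $\gamma_j$, and it lies in $T$ by (1). ∎

### 3.4. Making the hull thin

In addition to $\Delta$, fix an open ball $B\subset\mathbb C^2$ and $\varepsilon>0$. Call an open set $O\subset B$ *thin* if the hull of $\overline O$

1. contains no graph over $\Delta$, and
2. is covered by finitely many open balls whose radii satisfy $\sum r_i^{2+\varepsilon}<\varepsilon$.

The empty set is thin, and open subsets of thin sets are thin.

**Lemma 4.** *For every thin $O$ there is $\eta>0$ such that, for every $\eta$-ramified curve $Z$, some thin open set contains $O\cup(Z\cap B)$.*

*Proof.* Let $H$ be the hull of $\overline O$, and put $H_Z=H\cup(Z\cap\overline B)$. We claim that there is $\eta>0$ such that $H_Z$ contains no graph over $\Delta$ whenever $Z$ is $\eta$-ramified.

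Otherwise there are $(1/k)$-ramified curves $Z_k$ and holomorphic functions $u_k$ on $\Delta$ with graphs in $H_{Z_k}$. By Montel's theorem, a subsequence converges locally uniformly to some $u$. Since $O$ is thin, $(z_0,u(z_0))\notin H$ for some $z_0\in\Delta$. For large $k$ in the subsequence, the graph of $u_k$ over a fixed small disc about $z_0$ misses $H$, and so lies in $Z_k$. This contradicts the ramification of $Z_k$ and proves the claim.

For such $\eta$ and $Z$, the set $H_Z$ is polynomially convex by (H2). It has property 1 by the claim. It has property 2 because $H$ does and $\mathcal H^{2+\varepsilon}(Z)=0$.

By (H1), the hulls of the closed $r$-neighborhoods of $H_Z$ decrease to $H_Z$ as $r\downarrow0$. For small $r$ they have property 1 by Montel's theorem, and property 2 by compactness. Take $\mathcal N_r(H_Z)\cap B$. ∎

**Proposition 5.** *Let $U\subset B$ be open, let $x\in c^n(U)$ with $n\ge1$, and let $O$ be thin. There is a thin $O'\supset O$ with $x\in c^n(U\cap O')$.*

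*Proof.* We use induction on $n$, for all $U$ and $O$ simultaneously. Let $\eta$ be given by Lemma 4 for $O$.

If $n=1$, Lemma 2 gives a patch through $x$ whose boundary is mapped into $U\cap Z$, for an $\eta$-ramified curve $Z$. Any thin $O'\supset O\cup(Z\cap B)$ works.

Let $n\ge2$. Apply Lemma 3 at every point of $c^2(U)$. By (P3), finitely many of the resulting neighborhoods $V_1,\dots,V_k$ satisfy
$$x\in c^{n-2}(V_1\cup\dots\cup V_k).$$
The union $Z$ of the corresponding curves is $\eta$-ramified. Choose a thin $O_1\supset O\cup(Z\cap B)$, and put
$$U_1=U\cup c(U\cap O_1)\subset B.$$
Lemma 3 gives $V_i\subset c(U_1)$ for all $i$, so $x\in c^{n-1}(U_1)$. By induction there is a thin $O'\supset O_1$ with $x\in c^{n-1}(U_1\cap O')$. Finally,
$$U_1\cap O'\subset(U\cap O')\cup c(U\cap O_1)\subset c(U\cap O').$$
Hence $x\in c^n(U\cap O')$. ∎

### 3.5. Construction of the Cantor set

Enumerate, for $k\ge1$, all pairs consisting of a coordinate ($z$ or $w$) and an open disc $\Delta_k$ with rational center and radius. Let $U_0$ be a bounded open neighborhood of the circle $\{|z|=1,\ w=0\}$ with $0\notin\overline U_0$. Then $0\in c(U_0)$. Fix a ball $B\supset U_0$.

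We construct open sets $U_k\Subset U_{k-1}$ such that:

- $0\in c^\infty(U_k)$;
- every component of $\overline U_k$ has diameter less than $1/k$;
- $U_k$ is thin for $\Delta=\Delta_k$ and $\varepsilon=1/k$, with the coordinate of the $k$-th pair in the role of $z$.

Given $U_{k-1}$, use (P3) to find an open $V\Subset U_{k-1}$ with $0\in c^\infty(V)$. Lemma 1 gives $W\Subset U_{k-1}$ with $\overline V\subset c(W)$, such that the components of $\overline W$ have diameter less than $1/k$. Then $0\in c^\infty(W)$. Proposition 5, with $O=\emptyset$, gives a thin $O'$ with $0\in c^\infty(W\cap O')$. Put $U_k=W\cap O'$.

The compact set $E_0=\bigcap\overline U_k$ is totally disconnected and omits $0$. By (P2) and (H1), $0\in\widehat{E_0}$. Property 2 of thin sets gives $\mathcal H^s(\widehat{E_0})=0$ for all $s>2$.

A nonconstant holomorphic map from the disc to $\mathbb C^2$ has a coordinate that is locally invertible somewhere. Its image therefore contains a graph over a rational disc in that coordinate. So property 1 shows that $\widehat{E_0}$ is disc-free.

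By (H1) and Zorn's lemma, there is a minimal compact $E\subset E_0$ with $0\in\widehat E$. Since $0\notin E$, (H3) shows that $E$ has no isolated points. Thus $E$ is a Cantor set, and Theorem A is proved. ∎

## 4. Proof of Theorem B(a)

Vodovoz and Zaidenberg [VZ] showed that closed $m$-manifolds have polynomially convex topological embeddings in $\mathbb C^{m+1}$. We prove a relative statement for arbitrary compact metrizable spaces.

We need three facts about a compact metric space $C$ with $\dim C\le N-1$.

**(D1)** The embeddings form a dense $G_\delta$ in the space of continuous maps $C\to\mathbb R^{2N}$ [HW].

**(D2)** The maps with image in a finite polyhedron of dimension at most $N-1$ are dense in that space [HW].

**(D3)** For every $\delta>0$ there are $N$ finite families, each consisting of pairwise disjoint closed sets of diameter less than $\delta$, which together cover $C$ (Ostrand [Os]).

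Our use of (D3) is borrowed from the proof of the Kolmogorov–Ostrand superposition theorem.

**Proposition 6.** *Let $K$ be compact and metrizable with $\dim K\le N-1$, and let $J\subset K$ be closed and nonempty. Let $e:J\to\mathbb C^N$ be an embedding whose image $E$ satisfies $\mathcal H^{N+1}(\widehat E)=0$. Then $e$ extends to an embedding of $K$ whose image $X$ satisfies*
$$X\cap\widehat E=E,\qquad \widehat X=X\cup\widehat E,\qquad X\setminus E\text{ is disc-free}.$$

*Proof.* Fix a metric on $K$. Let $\mathcal F$ be the nonempty complete metric space of continuous extensions $F:K\to\mathbb C^N$ of $e$, with the uniform metric. "Generic" will refer to Baire category in $\mathcal F$. If $C\subset K\setminus J$ is compact, Tietze's theorem extends any small perturbation of $F|_C$ to a small perturbation of $F$ in $\mathcal F$.

**Step 1: a generic $F$ is injective and maps $K\setminus J$ off $\widehat E$.** Fix a compact $C\subset K\setminus J$. By (D1), a generic $F$ is injective on $C$.

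The condition $F(C)\cap\widehat E=\emptyset$ is open. To see that it is dense, use (D2) to assume that $F(C)$ lies in a polyhedron $\Pi$ of dimension at most $N-1$. The $r$-neighborhood of $\Pi$ has volume $O(r^{N+1})$ as $r\to0$. Since $\mathcal H^{N+1}(\widehat E)=0$, the difference set $\widehat E-\Pi$ has Lebesgue measure zero. So arbitrarily small translations move $\Pi$ off $\widehat E$.

Exhausting $K\setminus J$ by an increasing sequence of compact sets completes this step.

**Step 2: control of Jensen measures.** Let $C_0,\dots,C_N$ be disjoint compact subsets of $K\setminus J$, and let $k\ge1$. Let $\mathcal B$ be the set of $F\in\mathcal F$ for which there is a probability measure $\mu$ on $K$ such that $\mu(C_i)\ge1/k$ for all $i$ and $F_*\mu$ is a Jensen measure for some point. We show that $\mathcal B$ is closed and nowhere dense.

Suppose that $F_n\in\mathcal B$ and $F_n\to F$, with associated measures $\mu_n$ and points $x_n$. The $x_n$ are bounded. Pass to a subsequence with $x_n\to x$ and $\mu_n\to\mu$ weak-$*$. Since $C_i$ is closed, $\mu(C_i)\ge1/k$. For a polynomial $p$ and $t>0$,
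$$\log|p(x_n)|\le\int\log(|p\circ F_n|+t)\,d\mu_n.$$
Letting $n\to\infty$ and then $t\downarrow0$ shows that $F_*\mu$ is a Jensen measure for $x$. So $\mathcal B$ is closed.

Now take any $F\in\mathcal F$. Apply (D3) to $C_0\cup\dots\cup C_N$ to get families $\mathcal U_1,\dots,\mathcal U_N$. For small $\delta$, each member lies in a single $C_i$, and $F$ has small oscillation on it. Hence there is $F'\in\mathcal F$, as close to $F$ as we wish, whose $j$-th coordinate is constant on each member of $\mathcal U_j$, with distinct constants on distinct members, for every $j$.

Suppose $F'_*\mu$ is a Jensen measure for $x$. If $\mu$ gives positive mass to a member of $\mathcal U_j$, then by (H5) the $j$-th coordinate of $x$ equals the constant on that member. So $\mu$ gives positive mass to at most one member of each family, and hence to at most $N$ of the sets $C_0,\dots,C_N$. Thus $F'\notin\mathcal B$.

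**Step 3: conclusion.** Let the $C_i$ range over a countable base of compact neighborhoods in $K\setminus J$, and let $k$ range over the positive integers. Baire's theorem gives an embedding $F\in\mathcal F$ whose image $X$ satisfies $X\cap\widehat E=E$ and has the following property: the support of every Jensen measure on $X$ has at most $N$ points outside $E$.

By (H5) and (H3), $\widehat X=X\cup\widehat E$. A nonconstant holomorphic map from the unit disc into $X\setminus E$ would push normalized arc length on $\{|\zeta|=1/2\}$ forward to a Jensen measure with infinite support in $X\setminus E$. So $X\setminus E$ is disc-free. ∎

To prove Theorem B(a), choose a Cantor set $J\subset K$. Let $E$ be the set of Theorem A, placed in $\mathbb C^2\times\{0\}\subset\mathbb C^N$, and let $e:J\to E$ be a homeomorphism. Proposition 6 applies because $N+1>2$. It gives $\widehat X\setminus X=\widehat E\setminus E\ne\emptyset$.

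A nonconstant analytic disc in $\widehat X$ would either lie in $\widehat E$ or have a subdisc in $\widehat X\setminus\widehat E=X\setminus E$. Both are impossible. ∎

## 5. Proof of Theorem B(b)

Let $E\subset\mathbb C^2$ be the set of Theorem A, and put $L=\widehat E$. We first embed a square through $E$, using a branching construction like that of Alexander's horned spheres.

Put $v=(0,1)$, and define $\varpi:\mathbb C^2\to\mathbb R^3$ by $\varpi(z,w)=(z,\operatorname{Im}w)$. A *ribbon* is a set $\gamma+[-\delta,\delta]v$, where $\delta>0$ and $\gamma$ is an oriented polygonal arc such that $\varpi|_\gamma$ is injective and $z$ is nonconstant on each edge. Its *base* and *tip* are the segments $p+[-\delta,\delta]v$, with $p$ the initial and terminal point of $\gamma$ respectively.

**Lemma 7.** *Let $H\subset\mathbb C^2$ be compact, $B$ a ball, and $\varepsilon>0$. There is $\lambda>0$ with the following property. Let $\Gamma\subset B$ be a finite union of segments of length less than $\lambda$, and suppose no point lies on the complex lines spanned by three of the segments. Then $\widehat{H\cup\Gamma}\subset\mathcal N_\varepsilon(\widehat H\cup\Gamma)$.*

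*Proof.* By (H5), a Jensen measure on $H\cup\Gamma$ gives positive mass to at most two of the segments. So each point of $\widehat{H\cup\Gamma}$ lies in the hull of $H\cup I\cup I'$ for two segments $I,I'$ of $\Gamma$, possibly equal.

If the lemma failed, there would be segments $I_n,I_n'$ shrinking to points $p,p'$, and points of the hull of $H\cup I_n\cup I_n'$ at distance at least $\varepsilon$ from $\widehat H\cup I_n\cup I_n'$. This contradicts (H1) and (H3) applied to $H\cup\{p,p'\}$. ∎

**Lemma 8.** *Let $M$ be a finite union of ribbons, and let $\Gamma$ be a finite union of segments on each of which $z$ is nonconstant. Suppose that $Y=M\cup\Gamma$ misses $L$ and that $Y\cup L$ is polynomially convex. Put $Y_\delta=M\cup(\Gamma+[-\delta,\delta]v)$. For small $\delta$, the set $Y_\delta$ misses $L$, the union $Y_\delta\cup L$ is polynomially convex, and $P(Y_\delta)=C(Y_\delta)$.*

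*Proof.* By the Oka–Weil theorem, some polynomial has real part greater than $1$ on $Y$ and less than $-1$ on $L$. It follows that $Y$ is polynomially convex. The same polynomial separates $Y_\delta$ from $L$ for small $\delta$. By (H4), it suffices to prove $P(Y_\delta)=C(Y_\delta)$.

The set $\Lambda=z(Y)=z(Y_\delta)$ is a finite union of segments. Choose a point in each of the finitely many bounded components of $\mathbb C\setminus\Lambda$. By (H1), $z(\widehat{Y_\delta})$ omits these points for small $\delta$. Hence $1/(z-a)\in P(Y_\delta)$ for each chosen point $a$. By the theorems of Runge and Hartogs–Rosenthal, $u\circ z\in P(Y_\delta)$ for every $u\in C(\Lambda)$.

Each fiber of $z|_{Y_\delta}$ is a finite union of horizontal segments in the $w$-plane. By Lavrentiev's theorem, polynomials are dense in the continuous functions on each fiber. A partition of unity on $\Lambda$ now gives $P(Y_\delta)=C(Y_\delta)$. ∎

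**Proposition 9.** *There are a Cantor set $C\subset(0,1)$ and an embedding $\Psi:[0,1]^2\to\mathbb C^2$ such that $\Psi(C\times\{0\})=E$, the image of $\Psi$ meets $L$ only in $E$, and the hull of the image is disc-free.*

*Proof.* **Step 1: a tree of ribbons.** We construct open sets $G_k\supset E$, each with finitely many components, and finite unions of ribbons $M_k$. For $k\ge1$ we shall have $G_k=\mathcal N_{r_k}(E)\Subset G_{k-1}$ with $r_k<1/k$. Each component of $G_k$ then meets $E$. Since $E$ is totally disconnected, the largest diameter of a component tends to $0$.

To each component $G$ of $G_k$ we assign a ribbon $\rho_G$ with tip in $G$, said to be of generation $k$. The set $M_k$ is the union of the ribbons of generation at most $k$. If $k\ge1$, write $G^-$ for the component of $G_{k-1}$ containing $G$. We require:

(i) $M_k\cap L=\emptyset$, the set $M_k\cup L$ is polynomially convex, and $P(M_k)=C(M_k)$.

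(ii) For $k\ge1$, the ribbons of generation $k$ are disjoint, and $\rho_G\subset G^-$. The set $\rho_G\cap M_{k-1}$ is the base of $\rho_G$. This base lies in the relative interior of the tip of $\rho_{G^-}$ and has at most half its length.

(iii) For $k\ge1$, the hull of $M_k\cup\overline G_k$ lies in $\mathcal N_{2/k}(M_k\cup L)$.

Let $M_0$ be a ribbon over a single segment, strictly separated from $L$ by a real hyperplane. It is a totally real parallelogram, so (i) holds by (H4). Let $G_0$ be a ball containing $M_0\cup E$.

Given stage $k-1$, use (H1) to choose $r_k$ so small that $H=M_{k-1}\cup\overline G_k$ satisfies $\widehat H\subset\mathcal N_{1/k}(M_{k-1}\cup L)$. Take $\lambda$ from Lemma 7, with $B=G_0$ and $\varepsilon=1/k$.

For each component $G$ of $G_k$, choose a polygonal path $\gamma_G$ in $G^-$ from a relative interior point of the tip of $\rho_{G^-}$ to a point of $G$. Use distinct initial points, and edges shorter than $\lambda$. Perturb the noninitial vertices so that:

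- the paths miss $L$, and $z$ is nonconstant on every edge;
- the projected paths $\varpi\circ\gamma_G$ are injective, and they meet each other and $\varpi(M_{k-1})$ only at their initial points;
- no point lies on the complex lines spanned by three of the new edges.

To achieve this, treat the paths one at a time and choose their vertices in order. Each new vertex has only to avoid a null set. For the first condition, the cone over $L$ from the preceding vertex is null because $\mathcal H^3(L)=0$. For the second, a cone over finitely many segments is null in $\mathbb R^3$. For the third, keep the new vertex off the earlier lines, and keep the new line off all initial points and all intersection points of earlier lines, except for the preceding vertex itself.

Let $\Gamma=\bigcup\gamma_G$. The set $M_{k-1}\cup L\cup\Gamma$ deformation retracts onto $M_{k-1}\cup L$, so it is polynomially convex by (H6). Lemma 7 gives
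$$\widehat{H\cup\Gamma}\subset\mathcal N_{2/k}(M_{k-1}\cup L\cup\Gamma).$$
Put $\rho_G=\gamma_G+[-\delta,\delta]v$ with $\delta$ small. Then (i) follows from Lemma 8, (ii) from the choice of the paths, and (iii) from (H1).

**Step 2: the hull.** Let $M=E\cup\bigcup M_k$. By (ii), $M\subset M_k\cup G_k$ for every $k$. So $M$ is compact, and (iii) gives $\widehat M=M\cup L$. Also $M\cap L=E$.

A nonconstant analytic disc in $\widehat M$ cannot lie in $L$, so it has a closed subdisc in $M\setminus L$. That subdisc misses some $G_k$, and so lies in $M_k$. This contradicts $P(M_k)=C(M_k)$. Thus $\widehat M$ is disc-free.

**Step 3: the square.** Parametrize each ribbon $\rho_G$ of generation $k$ homeomorphically by a rectangle $I_G\times[2^{-k-1},2^{-k}]$. Map the top side affinely onto the base and the bottom side affinely onto the tip. Start with $I_{G_0}=[0,1]$. For $k\ge1$, let $I_G\times\{2^{-k}\}$ be the preimage of the base of $\rho_G$ in the rectangle of $\rho_{G^-}$, and make the two parametrizations agree there.

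The intervals $I_G$ of generation $k$ are disjoint and have length at most $2^{-k}$. For $k\geq 1$, $I_G$ lies in the interior of $I_{G^-}$. Let $C_k$ be the union of the intervals of generation $k$, and put
$$C=\bigcap_kC_k,\qquad \Sigma=(C\times\{0\})\cup\bigcup_{k\ge0}C_k\times[2^{-k-1},2^{-k}].$$
The points of $C$ and the points of $E$ both correspond bijectively to the nested sequences of components of the $G_k$. So the parametrizations extend to a bijection $F:\Sigma\to M$ with $F(C\times\{0\})=E$.

For $G$ of generation $k$, the map $F$ sends $\Sigma\cap(I_G\times[0,2^{-k-1}])$ into $G$. Hence $F$ is continuous on $\Sigma$, including at the points of $C\times\{0\}$. In particular $C$ is homeomorphic to $E$.

For $k\ge1$ choose a continuous $\chi_k:[0,1]\to[0,1]$ equal to $0$ on $C$ and to $1$ off $C_k$. The function $\psi=\sup_{k\ge1}2^{-k}\chi_k$ is continuous, vanishes on $C$, and is at most $1/2$. Moreover $\{(s,t):\psi(s)\le t\le1\}\subset\Sigma$. The map
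$$\Psi(s,t)=F\bigl(s,\ \psi(s)+t(1-\psi(s))\bigr)$$
has the required properties. ∎

*Proof of Theorem B(b).* If $K\subset\mathbb R^N$ has empty interior, then $\dim K\le N-1$ [HW], and part (a) applies. So assume that $K$ has interior.

Use coordinates $(s,u,t)\in\mathbb R\times\mathbb R^{N-2}\times\mathbb R$, and let $K'$ be the projection of $K$ to the $(s,u)$-space. After a translation, $K'$ contains a segment $I\times\{0\}$. The function
$$\ell(s,u)=\min\{t:(s,u,t)\in K\}$$
is lower semicontinuous on $K'$. Its restriction to $I\times\{0\}$ has a dense $G_\delta$ of continuity points. So there is a Cantor set $C'\subset I$ such that $\ell|_{C'\times\{0\}}$ is continuous.

The function equal to $\ell$ on $C'\times\{0\}$ and to $\min\ell$ elsewhere is upper semicontinuous and at most $\ell$. By Hahn's insertion theorem, a continuous function $\beta$ on $K'$ lies between the two. Thus $\beta\le\ell$, with equality on $C'\times\{0\}$.

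Choose a homeomorphism $\theta:\mathbb R\to(0,1)$ with $\theta(C')=C$. For small $\kappa>0$, the map
$$(s,u,t)\longmapsto\Bigl(\Psi\bigl(\theta(s),\ \kappa(t-\beta(s,u))\bigr),\ u\Bigr)\in\mathbb C^2\times\mathbb C^{N-2}$$
is an embedding of $K$. Its image $X$ satisfies
$$E\times\{0\}\subset X\subset\Psi([0,1]^2)\times Q$$
for some closed cube $Q\subset\mathbb R^{N-2}$. The hull of the product on the right is the product of the hulls, so it is disc-free. Hence $\widehat X$ is disc-free. Finally, $\widehat X\setminus X$ contains the nonempty set $(L\setminus E)\times\{0\}$. ∎

## References

[AW] L. Arosio and E. F. Wold, *Totally real embeddings with prescribed polynomial hulls*, Indiana Univ. Math. J. 68 (2019), 629–640.

[BS] S. Bu and W. Schachermayer, *Approximation of Jensen measures by image measures under holomorphic functions and applications*, Trans. Amer. Math. Soc. 331 (1992), 585–608.

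[FFW] J. E. Fornæss, F. Forstnerič and E. F. Wold, *Holomorphic approximation: the legacy of Weierstrass, Runge, Oka–Weil, and Mergelyan*, in Advancements in Complex Analysis, Springer, 2020.

[Ga] T. W. Gamelin, *Uniform Algebras*, Prentice-Hall, 1969.

[GS] P. Gupta and R. Shafikov, *Polynomially convex embeddings and CR singularities of real manifolds*, arXiv:2504.01895.

[HW] W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton Univ. Press, 1941.

[I1] A. J. Izzo, *Spaces with polynomial hulls that contain no analytic discs*, Math. Ann. 378 (2020); arXiv:1801.02252.

[I2] A. J. Izzo, *Polynomial hulls of arcs and curves*, Proc. Amer. Math. Soc. 149 (2021), 199–207; part II, ibid. 151 (2023), 113–122.

[IL] A. J. Izzo and N. Levenberg, *A Cantor set whose polynomial hull contains no analytic discs*, Ark. Mat. 57 (2019), 373–379.

[IS] A. J. Izzo and E. L. Stout, *Hulls of surfaces*, Indiana Univ. Math. J. 67 (2018), 2061–2087.

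[ISW] A. J. Izzo, H. Samuelsson Kalm and E. F. Wold, *Presence or absence of analytic structure in maximal ideal spaces*, Math. Ann. 366 (2016), 459–478.

[Os] P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965), 619–622.

[Po] E. A. Poletsky, *Holomorphic currents*, Indiana Univ. Math. J. 42 (1993), 85–144.

[S1] G. Stolzenberg, *A hull with no analytic structure*, J. Math. Mech. 12 (1963), 103–111.

[S2] G. Stolzenberg, *Uniform approximation on smooth curves*, Acta Math. 115 (1966), 185–198.

[St] E. L. Stout, *Polynomial Convexity*, Birkhäuser, 2007.

[VZ] D. E. Vodovoz and M. G. Zaidenberg, *On the number of generators in the algebra of continuous functions*, Mat. Zametki 10 (1971).

[W1] J. Wermer, *Algebras with two generators*, Amer. J. Math. 76 (1954), 853–859.

[W2] J. Wermer, *Polynomially convex hulls and analyticity*, Ark. Mat. 20 (1982), 129–135.
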